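\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{definition}{Definition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\qq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Cusp forms of any rank and Goldbach's problem]{Cusp forms of any rank, additive characters, and Goldbach's problem with Sato--Tate conditions in totally real fields}
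\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $F\neq\Q$ be a totally real field. We prove that every odd totally positive integer of $F$ of large norm is a sum of three totally positive primes whose Sato--Tate angles lie in three prescribed intervals, and that almost every even one is a sum of two such primes. We also prove that the Hecke eigenvalues at primes of a cusp form on ${\rm GL}(m)$ over $F$ are orthogonal, in logarithmic average, to polynomial phases, for every $m\geq2$ and every degree.
\end{abstract}

\maketitle

\section{Introduction}

Do the Hecke eigenvalues of a cusp form know anything about the additive properties of the primes at which they are taken? For a Hecke cusp form $f$ on ${\rm SL}(2,\Z)$, Fouvry and Ganguly \cite{FG} showed that they do not, by proving that
\begin{equation}\label{FG}
\sum_{p\leq X}\lambda_f(p)e(p\alpha)\ll_f X\exp\bigl(-c\sqrt{\log X}\bigr)
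\end{equation}
uniformly for real $\alpha$, where $e(t)=\exp(2\pi it)$. Through the circle method, this gives cancellation in the sum of $\lambda_f(p_1)\lambda_f(p_2)\lambda_f(p_3)$ over the representations $N=p_1+p_2+p_3$. One would like to control the values themselves. Writing $\lambda_f(p)=2\cos\theta_f(p)$, can one solve Goldbach's ternary equation with each of the three angles in a prescribed interval? The circle method asks for the bound $o(X/\log X)$ in \eqref{FG} for every symmetric power of $f$, hence for cusp forms on ${\rm GL}(m)$ with $m$ arbitrarily large.

The proof of \eqref{FG} needs a power saving in the corresponding sum over all integers. Miller \cite{Mi} supplied one for $m=3$. For general $m$, the uniform bounds in the literature have size $X/\log X$ (see \cite{JL,JLW}), and they say nothing about the primes. Indeed, the contribution of the largest primes is exactly what multiplicativity cannot control (see \cite{GL}). The same obstacle appears for $m=2$ when $p\alpha$ is replaced by a polynomial in $p$ of high degree: compare Pitt's theorem on quadratic phases \cite{Pi} with \cite{CPZ,JL}. Kane \cite{Kane} solved the ternary problem with Chebotarev conditions, by a reduction to ${\rm GL}(1)$ which has no counterpart for Sato--Tate conditions.

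These questions make sense in any totally real field, where the unrestricted three primes theorem is due to Mitsui \cite{Mit}. The obstacle is the same there. We show that it can be circumvented in every such field except $\Q$.

Throughout, $F$ is a totally real field of degree $n\geq2$, with ring of integers $\OO$. We embed $F$ in the algebra $V=F\otimes\R=\R^n$ and put
\[
\N x=x_1\cdots x_n,\qquad \Tr x=x_1+\dots+x_n,\qquad \psi(x)=e(\Tr x).
\]
We write $x\prec y$ if $x_i<y_i$ for all $i$, and $V_+=\{x\succ0\}$. The letter $\pi$ always denotes a \emph{prime}, that is, a totally positive generator of a prime ideal. We put $\Lambda(\pi)=\log\N\pi$, and a function of prime ideals is also viewed as a function of primes. Our first theorem is:

\begin{theorem}\label{main1}
Let $\Pi$ be a unitary cuspidal automorphic representation of ${\rm GL}(m)$ over $F$, with $m\geq2$. For every $k\geq1$ and $\eps>0$ there is a constant $C$ such that
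\begin{equation}\label{orth}
\Bigl|\sum_{\pi\prec X,\ \N\pi\leq Y}\lambda_\Pi(\pi)\Lambda(\pi)\psi(P(\pi))\Bigr|\leq\eps\,Y\Bigl(\log\frac{\N X}{Y}\Bigr)^{n-1}
\end{equation}
for all $X\in V_+$, all $Y$ with $C\leq Y\leq \N X/C$, and all $P\in V[t]$ of degree at most $k$.
\end{theorem}

The sum of $\Lambda(\pi)$ over the same range has order $Y(\log(\N X/Y))^{n-1}$. The case $k=1$ covers all additive characters of $\OO$. The Ramanujan conjecture is not assumed. With logarithmic weights, whose total mass has order $(\log\N X)^n$, the restriction on the norm disappears.

\begin{corollary}\label{logav}
As $\N X\to\infty$ we have, uniformly for $P$ of degree at most $k$,
\[
\sum_{\pi\prec X}\lambda_\Pi(\pi)\psi(P(\pi))\frac{\Lambda(\pi)}{\N\pi}=o\bigl((\log\N X)^n\bigr).
\]
\end{corollary}

We now come to our main result. By a \emph{newform} we mean a holomorphic Hilbert newform over $F$, of any level, with even weights $\geq2$, trivial central character and no complex multiplication. Its angles $\theta_f(\pp)\in[0,\pi]$ are defined at the unramified primes by $\lambda_f(\pp)=2\cos\theta_f(\pp)$. An element of $\OO$ is \emph{odd} if no prime ideal of norm $2$ divides it, and \emph{even} if all of them do.

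\begin{theorem}\label{main2}
Let $f_1,f_2,f_3$ be newforms, equal or not, and let $I_1,I_2,I_3$ be intervals of angles of positive length.

{\rm(i)} Every odd $\nu\succ0$ of sufficiently large norm has $\gg(\N\nu)^2(\log\N\nu)^{-3}$ representations
\[
\nu=\pi_1+\pi_2+\pi_3,\qquad \theta_{f_j}(\pi_j)\in I_j\quad(j=1,2,3).
\]

{\rm(ii)} As $T\to\infty$, all but $o(T^n)$ of the even $\nu\in(0,T)^n$ have a representation $\nu=\pi_1+\pi_2$ with $\theta_{f_1}(\pi_1)\in I_1$ and $\theta_{f_2}(\pi_2)\in I_2$.
\end{theorem}

The lower bound in (i) has the same order as the unrestricted count. For an example, take the base change of Ramanujan's $\Delta$ to $\Q(\sqrt5)$, where every integer is odd. Every totally positive integer of this field of large norm is a sum of three primes whose norms are rational primes $p$ with $\tau(p)>1.999\,p^{11/2}$. (The proof allows us to discard any set of prime ideals of density zero.)

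Part (i) comes from an asymptotic formula, which also covers the Waring--Goldbach problem and applies to the following class of sequences.

\begin{definition}
A sequence $a=(a(\pp))$ indexed by the prime ideals is \emph{regular}, with mean $\langle a\rangle$, if
\begin{equation}\label{H1}
\sum_{\N\pp\leq Y}|a(\pp)|^2\log\N\pp\ll Y
\end{equation}
and if, for each fixed unitary Hecke character $\chi$ of $F$,
\begin{equation}\label{H2}
\sum_{\N\pp\leq Y}\bigl(a(\pp)-\langle a\rangle\bigr)\chi(\pp)\log\N\pp=o(Y).
\end{equation}
\end{definition}

Hecke eigenvalues and indicator functions of Sato--Tate conditions are regular (Proposition \ref{regular}).

\begin{theorem}\label{main3}
For each $k\geq1$ there is an integer $s_0(F,k)$, with $s_0(F,1)=3$, such that the following holds. Let $s\geq s_0$ and let $a_1,\dots,a_s$ be regular sequences, assumed bounded if $k\geq2$. Let $\eta>0$ be sufficiently small, let $L=\log(1/\eta)$, and for $\nu\in\OO\cap V_+$ put
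\[
R_\eta(\nu)=\sum_{\substack{\pi_1^k+\dots+\pi_s^k=\nu\\ \eta<\N\pi_s/(\N\nu)^{1/k}\leq2\eta}}\ \prod_{j=1}^sa_j(\pi_j)\Lambda(\pi_j).
\]
If $\N\nu$ is sufficiently large in terms of $\eta$ and the other data, then
\[
R_\eta(\nu)=\rho^{-s}\,\mathfrak J_\eta\,(\N\nu)^{s/k-1}\Bigl\{\mathfrak S(\nu)\prod_{j=1}^s\langle a_j\rangle+O\Bigl(\frac{\log L}{\sqrt L}\Bigr)\Bigr\}.
\]
Here $\rho$ is the residue of $\zeta_F$ at $1$, $\mathfrak S(\nu)$ is the usual singular series, and $\mathfrak J_\eta\asymp\eta L^{n-1}$ is the singular integral (see \eqref{SJ}). The implied constants do not depend on $\eta$ or $\nu$.
\end{theorem}

Thus, when $\mathfrak S(\nu)\gg1$ and $\eta$ tends to zero slowly enough, the $s$ angles become independent and each follows the Sato--Tate law.

The idea of the proofs is to use the associates of a prime. A prime whose norm is smaller than the volume of a box by a factor $\eta$ has about $L^{n-1}$ associates in that box. They share their Hecke eigenvalues. On the other hand, when $P$ lies on the \emph{minor arcs}, the functions $y\mapsto\psi(P(uy))$ attached to different units $u$ are almost orthogonal. This gives a sum of type II inside a sum over primes, and no sum of type I is needed. The mechanism is that of the criterion of K\'atai \cite{Ka} and Bourgain, Sarnak and Ziegler \cite{BSZ}, with units in place of small primes. On the \emph{major arcs} we use the Prime Number Theorem.

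The gain is only a power of $L$, which is bounded as $\N\nu\to\infty$. So we can afford to lose neither a factor $\log\N\nu$, as the Parseval formula would, nor any power of $\eta$, as H\"older's inequality would in the ternary problem. We avoid both losses by a form of Ramar\'e's restriction inequality \cite{Ra}, applied to the set where the exponential sum over the small prime is large.

\subsection{Some remarks}

\noindent\textit{Remark 1.} Our results fall short of a full generalization of \eqref{FG}. The field $\Q$ is excluded. The orthogonality in Theorem \ref{main1} comes with no rate, so it is not strong in the sense of \cite{FG}. Finally, we treat neither the unweighted sum over a full box nor the asymptotic number of representations without the restriction on $\N\pi_s$.

\smallskip
\noindent\textit{Remark 2.} Theorem \ref{main3} is false over $\Q$. By Vinogradov's estimates, the indicator function of the primes with $\|p\sqrt2\|<1/10$ is regular with mean $1/5$, but every sum $N$ of three such primes satisfies $\|N\sqrt2\|<3/10$. A proof of Theorem \ref{main2} over $\Q$ would therefore have to use more about cusp forms than we do.

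\subsection{Notation and convention}

\noindent$\bullet$ We fix a $\Z$-basis $b_1=1,b_2,\dots,b_n$ of $\OO$ and put $\BB(T)=\{\sum t_ib_i: t_i\in\Z,\ |t_i|\leq T\}$. For $x\in V$ we write $|x|=\max|x_i|$. The measure $dx$ gives $\OO$ covolume $1$.

\noindent$\bullet$ $\T$ is the quotient of $V$ by the inverse different, with its Haar probability measure. It is the dual group of $\OO$. The coordinates $\Tr(\alpha b_i)$ identify it with $(\R/\Z)^n$, and $\|\alpha\|$ is the largest distance of these coordinates from $\Z$. For $x\in\OO$ we have $\|x\alpha\|\ll|x|\,\|\alpha\|$.

\noindent$\bullet$ $\gamma$ denotes a torsion point of $\T$. Its \emph{denominator} is the ideal $\qq=\{x\in\OO:x\gamma=0\}$. Note that $(\N\qq)\gamma=0$. There are $\varphi(\qq)$ points of denominator $\qq$, where $\varphi$ is Euler's function. The M\"obius function is denoted by $\mu$.

\noindent$\bullet$ Implied constants may depend on $F$, $k$, $s$ and the sequences considered. Any other dependence is shown by a suffix.

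\section{Background on cusp forms and units}

\subsection{Automorphic $L$-functions}
We need two results from the theory of automorphic forms. In the first, for which see \cite{GJ,JS1,JS2,Sh}, the ramified Euler factors are omitted.

\begin{theorema}\label{thA}
Let $\Pi$ be as in Theorem \ref{main1} and let $\chi$ be a unitary Hecke character. The Euler products $L(s,\Pi\otimes\chi)$ and $L(s,\Pi\times\widetilde\Pi)$ converge absolutely for $\Re s>1$. They extend holomorphically and without zeros to $\Re s\geq1$, except for a simple pole of the second one at $s=1$.
\end{theorema}

The second is due to Newton and Thorne \cite{NT}, together with Blasius \cite{Bl} for the bound on $\lambda_f$.

\begin{theorema}\label{thB}
If $f$ is a newform, then $|\lambda_f(\pp)|\leq2$ at the unramified primes, and for each $r\geq1$ the symmetric power ${\rm sym}^rf$ is a unitary cuspidal automorphic representation of ${\rm GL}(r+1)$ over $F$.
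\end{theorema}

\begin{proposition}\label{regular}
The sequence $\lambda_\Pi(\pp)$ is regular with mean $0$. For a newform $f$ and an interval $I$, the sequence $\mathbf 1_I(\theta_f(\pp))$ is regular, and its mean is the Sato--Tate measure of $I$.
\end{proposition}

\begin{proof}
Let $c(\pp^j)$ be the sum of the $j$-th powers of the Satake parameters of $\Pi$ at an unramified $\pp$. By Theorem \ref{thA}, the Wiener--Ikehara theorem applies to the non-negative sequences
\[
\bigl(1+|c(\pp^j)|^2+\Re(\zeta\,c(\pp^j)\chi(\pp^j))\bigr)\log\N\pp,\qquad\zeta\in\{0,1,i\}.
\]
It shows that the sums of $|c(\pp^j)|^2\log\N\pp$ and of $c(\pp^j)\chi(\pp^j)\log\N\pp$ over $\N\pp^j\leq Y$ are $Y+o(Y)$ and $o(Y)$ respectively. By Cauchy's inequality, the terms $j\geq2$ contribute $O(Y^{3/4})$ to the second sum. This proves the first assertion.

By Theorem \ref{thB}, it follows that $g(\theta_f(\pp))$ is regular for every polynomial $g$ in $\cos\theta$, with mean equal to the Sato--Tate integral of $g$. Choose such polynomials $g^-\leq\mathbf 1_I\leq g^+$ whose integrals differ by at most $\eps$. Replacing $\mathbf 1_I$ by $g^-$ changes the sum in \eqref{H2} by at most $(2\eps+o(1))Y$. Now let $\eps\to0$.
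\end{proof}

\subsection{Units}
Let $U$ be the group of totally positive units. By Dirichlet's theorem, $\log U$ is a lattice in the hyperplane $\Tr x=0$. Fix a basis $\eps_1,\dots,\eps_{n-1}$ of $U$. Let $D$ be the cone of all $x\in V_+$ such that $\log(x/(\N x)^{1/n})$ lies in the half-open parallelotope spanned by the $\log\eps_i$. Then $V_+$ is the disjoint union of the cones $uD$, $u\in U$. Put
\[
D(Y)=\{x\in D:Y<\N x\leq2Y\}=Y^{1/n}D(1).
\]
There is a constant $c_1$ such that $e^{-c_1}Y^{1/n}\prec x\prec e^{c_1}Y^{1/n}$ on $D(Y)$.

Given $X\in V_+$ and $Y\leq\N X$, write $L=\log(\N X/Y)$ and
\[
\UU(t)=\{u\in U:u\prec e^tY^{-1/n}X\}.
\]
Then
\begin{equation}\label{sandwich}
\bigcup_{u\in\UU(-c_1)}uD(Y)\ \subset\ \{0\prec x\prec X:Y<\N x\leq2Y\}\ \subset\bigcup_{u\in\UU(c_1)}uD(Y).
\end{equation}
The set $\log\UU(t)$ consists of the lattice points in a translate of a fixed simplex dilated by $L+nt$. Hence, for some $c_2>0$,
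\begin{equation}\label{count}
|\UU(t)|=c_2L^{n-1}+O_t\bigl((1+L)^{n-2}\bigr).
\end{equation}
Summing over dyadic ranges of the norm, we deduce from \eqref{H1} that every regular sequence satisfies
\begin{equation}\label{trivial}
\sum_{\pi\prec X,\ \N\pi\leq Y}\bigl(1+|a(\pi)|^2\bigr)\Lambda(\pi)\ll Y(1+L)^{n-1}.
\end{equation}

\section{The Prime Number Theorem}

We translate \eqref{H2} into a statement on prime elements, by Hecke's classical method.

\begin{proposition}\label{pnt}
Let $a$ be regular. Let $q\geq1$ be an integer, and let $\phi$ be a function on $\OO/q\OO$ with mean value $M(\phi)$ on the invertible classes. Let $\Phi$ be a bounded Riemann integrable function on $V$ with bounded support. Then, as $X\in V_+$ varies with $\N X\to\infty$,
\[
\frac1{\N X}\sum_\pi a(\pi)\Lambda(\pi)\phi(\pi)\Phi(\pi/X)\longrightarrow\frac{\langle a\rangle M(\phi)}{\rho}\int_{V_+}\Phi(x)\,dx.
\]
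The convergence is uniform if $\Phi(x)$ is replaced by $\Phi(x)\psi(P(x))$, where $P$ runs over polynomials of bounded degree with bounded coefficients.
\end{proposition}

\begin{proof}
Suppose first that $\Phi$ is continuous with compact support in $V_+$. Multiplying $X$ and $\pi$ by a unit replaces $\phi$ by one of finitely many functions with the same mean, so we may assume $X\in D$. Put $T=(\N X)^{1/n}$. Passing to a subsequence, we may assume that $X/T$ converges. By uniform continuity and \eqref{trivial}, we are reduced to the case $X=(T,\dots,T)$.

The function $\Psi(b,x)=\sum_{u\in U}\phi(ub)\Phi(ux)$ is continuous and compactly supported on
\[
\bigl((\OO/q\OO)^\times\times V_+\bigr)/U=\mathcal G\times\R_{>0},
\]
where the second coordinate is the norm and the group $\mathcal G$ is compact. For large $T$, our sum is the sum of $a(\pp)\Psi(\pi,\pi/T)\log\N\pp$ over the prime ideals $\pp=(\pi)$ in the narrow principal class.

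Let $h$ be the narrow class number. A character $\omega$ of $\mathcal G$ defines a character of the narrowly principal ideals coprime to $q$. Its $h$ extensions to all ideals coprime to $q$ are Hecke characters, and their average vanishes outside the principal class. Suppose that one of them equals $\N^{it}$. Testing on the rational integers congruent to $1$ modulo $q$ gives $t=0$, so this extension and $\omega$ are trivial. Hence \eqref{H2} and the Prime Number Theorem for Hecke characters give, for each $y>0$,
\[
T^{-n}\sum_{\pp=(\pi),\ \N\pp\leq yT^n}a(\pp)\omega(\pi)\log\N\pp\longrightarrow
\begin{cases}\langle a\rangle y/h&\text{if }\omega=1,\\0&\text{otherwise.}\end{cases}
\]
We approximate $\Psi$ uniformly by finite sums of characters of $\mathcal G$ times step functions of the norm, and control the error by \eqref{H1}. The limit is thus $\langle a\rangle/h$ times the integral of $\Psi$ against the product of the Haar probability measure and $dy$. Unfolding gives the stated formula, because $h\vol\{x\in D:\N x\leq1\}=\rho$.

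For general $\Phi$ and small $\delta>0$, choose continuous $\Phi'$ and $\Phi''\geq0$, compactly supported in $V_+$, such that $\int\Phi''\leq\delta$ and
\[
|\Phi(x)-\Phi'(x)|^2\leq\Phi''(x)+C\,\mathbf 1_{x\prec C,\ \N x\leq\delta}\qquad(x\in V_+),
\]
with $C$ independent of $\delta$. Apply Cauchy's inequality, \eqref{trivial}, and the case already proved to the sequence $1$ and the function $\Phi''$. It follows that the error made in replacing $\Phi$ by $\Phi'$ has an upper limit which tends to $0$ with $\delta$. The last assertion follows from \eqref{trivial} and equicontinuity.
\end{proof}

\section{Additive twists and sieve weights}

\subsection{Weyl's inequality}
For $P(t)=\sum_{j\leq k}\alpha_jt^j\in V[t]$ and $T\geq2$, define the \emph{conductor}
\[
\CC_T(P)=\min_{q\geq1}\ \max\bigl\{q,\ T\|q\alpha_1\|,\dots,T^k\|q\alpha_k\|\bigr\},
\]
where $q$ runs over the integers. It changes by a bounded factor when $T$ does. If $r\gamma=0$ for an integer $r\geq1$, then replacing $q$ by $rq$ shows that
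\begin{equation}\label{shift}
\CC_T(P(t)+\gamma t)\geq\CC_T(P)/r.
\end{equation}

The following form of Weyl's inequality is the case of the circle, with equal side lengths, in \cite[Theorem 8.6]{GT} and its erratum.

\begin{theorema}\label{thC}
Let $g=\sum g_{\mathbf i}\mathbf t^{\mathbf i}$ be a real polynomial of degree at most $k$ in $n$ variables, and let $0<\delta<1/2$. If the sum of $e(g(\mathbf t))$ over $\mathbf t\in\Z^n\cap[-T,T]^n$ has modulus at least $\delta T^n$, then there is an integer $1\leq q\leq\delta^{-C}$ such that $\|qg_{\mathbf i}\|_{\R/\Z}\leq\delta^{-C}T^{-|\mathbf i|}$ for all $\mathbf i\neq0$. Here $C$ depends only on $n$ and $k$.
\end{theorema}

Take $g(\mathbf t)=\Tr P(\sum t_ib_i)$. Since $b_1=1$, the coefficient of $t_1^{j-1}t_i$ is $\Tr(\alpha_jb_i)$ if $i=1$, and $j\Tr(\alpha_jb_i)$ otherwise. After multiplying $q$ by $k!$, we obtain a constant $0<c_0\leq1$ such that
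\begin{equation}\label{weyl}
\sum_{x\in\BB(T)}\psi(P(x))\ll T^n\CC_T(P)^{-c_0}.
\end{equation}

\subsection{Selberg's weights}
For a squarefree ideal $\qq$, the sum of $\psi(\gamma x)$ over the $\gamma$ of denominator $\qq$ is the Ramanujan sum
\[
c_\qq(x)=\prod_{\pp\mid\qq}\bigl(\N\pp\cdot\mathbf 1_{\pp\mid x}-1\bigr).
\]
Let $z\geq2$ and let $S$ be a finite set of prime ideals. Summing over the $\qq$ coprime to $S$ with $\N\qq\leq z$, put
\[
\xi_S(x)=\sum_\qq\frac{\mu(\qq)}{\varphi(\qq)}c_\qq(x)=\sum_\gamma r_S(\gamma)\psi(\gamma x),\qquad G_S=\sum_\qq\frac{\mu^2(\qq)}{\varphi(\qq)}.
\]
Then
\begin{equation}\label{xi}
\sum_\gamma|r_S(\gamma)|^2=G_S,\qquad\sum_\gamma|r_S(\gamma)|\ll z,\qquad\xi_S(\pi)=G_S\ \text{ if }\N\pi>z.
\end{equation}
We have $G_\emptyset\geq\sum_{\N\qq\leq z}1/\N\qq\gg\log z$. By Mertens' theorem,
\begin{equation}\label{G}
G_S\geq G_\emptyset\prod_{\pp\in S}\Bigl(1-\frac1{\N\pp}\Bigr)\gg\frac{\log z}{\log(2+|S|)}.
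\end{equation}

\begin{lemma}\label{major}
There are constants $0<\kappa<1/4$ and $c>0$ with the following property. Let $T$ be large, $z=T^\kappa$ and $w=\xi_\emptyset^2/G_\emptyset$. Then $\Lambda(\pi)\ll w(\pi)$ for all $\pi\in\BB(T)$ with $\N\pi>z$, and for all $P$ of degree at most $k$ we have
\[
\sum_{x\in\BB(T)}w(x)\psi(P(x))\ll T^n\CC_T(P)^{-c}.
\]
\end{lemma}

\begin{proof}
The first claim follows from \eqref{xi} and \eqref{G}. Put $A=8/c_0$, $\kappa=1/(3A+4)$ and $Q=\CC_T(P)$. We have $w(x)=\sum w_\gamma\psi(\gamma x)$, where $\sum|w_\gamma|\ll z^2$ and each $\gamma$ has order at most $z^2$. If $Q\geq z^A$, then \eqref{shift} and \eqref{weyl} bound the sum by $O(z^4T^nQ^{-c_0})=O(T^nQ^{-c_0/2})$.

Suppose that $Q<z^A$, and let $q\leq Q$ attain the minimum defining $Q$. Then $\psi(P(x))$ is the product of a function $\phi(x)$ periodic modulo $q$ and a function of modulus $1$ whose gradient is $O(Q/T)$ for $|x|\ll T$. If $\gamma$ has order $r\leq z^2$ and $q\gamma\neq0$, the sum of $\phi(x)\psi(\gamma x)$ over a complete system of residues modulo $qr$ vanishes. Cutting $\BB(T)$ into cubes of side $qr$, we see that all these $\gamma$ contribute
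\[
\ll z^2\cdot qz^2Q\,T^{n-1}\leq z^{2A+4}T^{n-1}\leq T^n/Q.
\]

The terms with $q\gamma=0$ add up to the mean value $w_q(x)$ of $w$ on the class of $x$ modulo $q$. Write $\qq=\mathfrak{rs}$ with $(\mathfrak r,q)=1$ and $\mathfrak s\mid q$. The orthogonality of the $c_{\mathfrak r}$ gives
\[
w_q(x)=\frac1{G_\emptyset}\sum_{\substack{\N\mathfrak r\leq z\\(\mathfrak r,q)=1}}\frac{\mu^2(\mathfrak r)}{\varphi(\mathfrak r)}\Bigl(\sum_{\substack{\mathfrak s\mid q\\ \N(\mathfrak{rs})\leq z}}\frac{\mu(\mathfrak s)}{\varphi(\mathfrak s)}c_{\mathfrak s}(x)\Bigr)^2.
\]
Let $\ell$ be the number of prime ideals dividing $q$. Then $0\leq w_q(x)\leq4^\ell$, and $w_q(x)$ depends only on which of these ideals divide $x$. By M\"obius inversion, $w_q$ is a linear combination of the $2^\ell$ functions $\mathbf 1_{\mathfrak e\mid x}$, with $\mathfrak e\mid q$ squarefree, whose coefficients are at most $8^\ell$ in modulus. We have
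\[
\sum_{x\in\BB(T),\ \mathfrak e\mid x}\psi(P(x))\ll T^n\min\Bigl\{\frac1{\N\mathfrak e},\Bigl(\frac{\N\mathfrak e}{Q}\Bigr)^{c_0}\Bigr\}\leq T^nQ^{-c_0/2}.
\]
The first bound in the minimum is trivial, since $q\leq T$. The second follows from \eqref{shift} and \eqref{weyl} after expanding $\mathbf 1_{\mathfrak e\mid x}$ in additive characters. As $16^\ell\ll_\eps q^\eps$, the lemma holds with $c=c_0/3$.
\end{proof}

\subsection{A restriction inequality}
In this subsection $a$ is regular, $T$ is large, $\mathcal A$ is any set of primes contained in $\BB(T)$, and
\[
g(\alpha)=\sum_{\pi\in\mathcal A}a(\pi)\Lambda(\pi)\psi(\alpha\pi).
\]
The implied constants do not depend on $\mathcal A$. The next lemma adapts an inequality proved by Ramar\'e \cite{Ra} over $\Q$.

\begin{lemma}\label{restr}
If $E\subset\T$ is a union of $R\geq1$ balls of radius $T^{-1/2}$, then
\[
\int_E|g(\alpha)|^2\,d\alpha\ll T^n\log2R.
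\]
\end{lemma}

\begin{proof}
Take $z=T^{1/10}$. By the Parseval formula and \eqref{trivial}, we may remove from $\mathcal A$ the primes of norm at most $z$. Let $\alpha_1,\dots,\alpha_R$ be the centres of the balls. Distinct points of order at most $z^2$ are at distance at least $z^{-4}>4T^{-1/2}$. So, for each pair $(i,j)$, at most one such point lies within $2T^{-1/2}$ of $\alpha_i-\alpha_j$. When this point exists and is not zero, choose a prime ideal dividing its denominator. Let $S$ be the set of chosen ideals, so that $|S|\leq R^2$.

The translates $E+\gamma$ with $r_S(\gamma)\neq0$ are pairwise disjoint. Indeed, if $E+\gamma$ meets $E+\gamma'$, then $\gamma'-\gamma$ lies within $2T^{-1/2}$ of some $\alpha_i-\alpha_j$. It has order at most $z^2$ and its denominator is coprime to $S$, so it is zero.

By \eqref{xi} we have $G_S\,g(\alpha)=\sum_\gamma r_S(\gamma)g(\alpha+\gamma)$, and hence
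\[
|g(\alpha)|^2\leq G_S^{-1}\sum_{\gamma:\ r_S(\gamma)\neq0}|g(\alpha+\gamma)|^2.
\]
Integrating over $E$ gives $\int_E|g|^2\leq G_S^{-1}\int_\T|g|^2\ll G_S^{-1}T^n\log T$. We conclude by \eqref{G}.
\end{proof}

\begin{lemma}\label{cover}
For $0<\delta\leq1$, the set where $|g(\alpha)|\geq\delta T^n$ is covered by $O(\delta^{-n-3})$ balls of radius $1/T$.
\end{lemma}

\begin{proof}
Take a maximal $1/T$-separated subset of this set, with $R$ points. By \eqref{trivial}, the gradient of $g$ is $O(T^{n+1})$. So $|g|\geq\delta T^n/2$ on $R$ disjoint balls of radius $\asymp\delta/T$. Lemma \ref{restr} gives $R\delta^{n+2}\ll\log2R$, and the result follows.
\end{proof}

\section{The proof of Theorem \ref{main1}}

By Proposition \ref{regular}, it is enough to prove \eqref{orth} with $\lambda_\Pi$ replaced by any regular sequence of mean $0$.

\subsection{Initial steps}
For a regular sequence $a$ and a finite non-empty set $\EE\subset U$, put
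\[
\Sigma_\EE(Y,P)=\sum_{u\in\EE}\ \sum_{\pi\in uD(Y)}a(\pi)\Lambda(\pi)\psi(P(\pi)).
\]
Since $a$ and $\Lambda$ are invariant under $U$, we have
\begin{equation}\label{bilinear}
\Sigma_\EE(Y,P)=\sum_{\pi\in D(Y)}a(\pi)\Lambda(\pi)\sum_{u\in\EE}\psi(P(u\pi)).
\end{equation}
We take $Y$ large and choose $T_Y\asymp Y^{1/n}$ such that $D(Y)\cap\OO\subset\BB(T_Y)$.

\subsection{Major arcs}
Fix $\EE$ and $Q$, and suppose that $\CC_{T_Y}(P)\leq Q$. For $u\in\EE$ and $x\in\OO$ we can write
\[
\psi(P(ux))=\psi(P(0))\,\phi(x)\,\psi\bigl(P^*(x/Y^{1/n})\bigr),
\]
where $\phi$ belongs to a finite set of periodic functions and $P^*$ has bounded coefficients. If $\langle a\rangle=0$, Proposition \ref{pnt} with $\Phi=\mathbf 1_{D(1)}$ gives
\begin{equation}\label{majarc}
\Sigma_\EE(Y,P)=o(Y)\qquad\text{uniformly for }\CC_{T_Y}(P)\leq Q.
\end{equation}

\subsection{Minor arcs}
Here the mean of $a$ is arbitrary.

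\begin{proposition}\label{minor}
For every $\EE$ there is a number $Q(\EE)$ such that
\[
\Sigma_\EE(Y,P)\ll|\EE|^{1/2}\,Y\qquad\text{whenever }\CC_{T_Y}(P)\geq Q(\EE).
\]
The implied constant does not depend on $\EE$.
\end{proposition}

\begin{proof}
Write $T=T_Y$ and $P_{u,v}(t)=P(ut)-P(vt)$. We apply Cauchy's inequality to \eqref{bilinear} and use \eqref{H1} and Lemma \ref{major}. This gives
\begin{align*}
|\Sigma_\EE(Y,P)|^2&\ll Y\sum_{x\in\BB(T)}w(x)\Bigl|\sum_{u\in\EE}\psi(P(ux))\Bigr|^2\\
&\ll Y^2\Bigl(|\EE|+\sum_{u\neq v}\CC_T(P_{u,v})^{-c}\Bigr).
\end{align*}
For $u\neq v$, the coefficients of $P_{u,v}$ are $d_j\alpha_j$ with $d_j=u^j-v^j$, $1\leq j\leq k$. We have $d_j\neq0$ because $u$ and $v$ are totally positive. The positive integer $M=\prod_j|\N d_j|$ is divisible by every $d_j$ in $\OO$, so that
\[
\|Mq\alpha_j\|\ll_\EE\|qd_j\alpha_j\|\qquad\text{for every integer }q.
\]
Hence $\CC_T(P)\ll_\EE\CC_T(P_{u,v})$. The sum over $u\neq v$ is therefore at most $1$ once $\CC_T(P)$ is large enough.
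\end{proof}

\subsection{The finishing touches}
Let $\langle a\rangle=0$. Fix a large integer $K$, and let $\EE$ be the set of the $K^{n-1}$ units $\prod\eps_i^{m_i}$ with $0\leq m_i<K$. By \eqref{majarc} and Proposition \ref{minor}, there is a number $Y_0(K)$ such that
\[
\Sigma_\EE(Y,P)\ll K^{-1/2}|\EE|\,Y
\]
for all $Y\geq Y_0$ and all $P$. Replacing $P(t)$ by $P(vt)$, we get the same bound for every translate $v\EE$.

We tile $U$ by translates of $\EE$. For a suitable $c_K$, the tiles which meet $\UU(-c_K)$ are contained in $\UU(-c_1)$. By \eqref{count}, if $L=\log(\N X/Y)\geq1$, they cover all but $O_K(L^{n-2})$ elements of $\UU(c_1)$. Each remaining unit contributes $O(Y)$. So \eqref{sandwich} gives
\[
\sum_{\pi\prec X,\ Y<\N\pi\leq2Y}a(\pi)\Lambda(\pi)\psi(P(\pi))\ll YL^{n-1}\bigl(K^{-1/2}+O_K(L^{-1})\bigr).
\]
We apply this to each of the numbers $Y/2^j\geq Y_0$, $j\geq1$, and add the results. By \eqref{trivial}, the primes left over contribute $O(Y_0(L+\log Y)^{n-1})$. Taking first $K$ and then $C$ large proves Theorem \ref{main1}.

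For Corollary \ref{logav} we use partial summation in $Y$. We apply \eqref{orth} for $C\leq Y\leq\N X/C$ and \eqref{trivial} elsewhere. The sum is then $\ll\eps(\log\N X)^n+O_C((\log\N X)^{n-1})$, as required.

\section{The proofs of Theorems \ref{main2} and \ref{main3}}

\subsection{Initial steps}
Multiplying $\nu$ by $u^k$ and all the primes by $u\in U$ does not change $R_\eta(\nu)$, and it will be clear that it does not change $\mathfrak S(\nu)$. So we may assume that $X=\nu^{1/k}$ lies in $D$. Put
\[
Z=\N X,\qquad Y=\eta Z,\qquad W=YL^{n-1}.
\]
Note that $L=\log(1/\eta)=\log(\N X/Y)$, as before. Choose $T\asymp Z^{1/n}$ such that $\BB(T)$ contains all the primes $\pi\prec X$. Let $\Omega_j=(0,1)^n$ for $j<s$, and let $\Omega_s=\{x\in(0,1)^n:\eta<\N x\leq2\eta\}$. Then
\[
R_\eta(\nu)=\int_\T S_1(\alpha)\cdots S_s(\alpha)\psi(-\alpha\nu)\,d\alpha,\qquad S_j(\alpha)=\sum_{\pi/X\in\Omega_j}a_j(\pi)\Lambda(\pi)\psi(\alpha\pi^k).
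\]
For an integer $Q$, let $\mathfrak M$ be the set of points $\gamma+\beta X^{-k}$ with $Q!\,\gamma=0$ and $\beta\in V$, $|\beta|\leq Q$. Let $\mathfrak m$ be its complement in $\T$. We fix $\eta$, then take $Q$ large in terms of $\eta$, and finally let $Z\to\infty$. In particular the pieces of $\mathfrak M$ are disjoint.

\subsection{Minor arcs}
Since $X\in D$, the set $\UU(c_1)$ lies in a finite subset of $U$ depending only on $\eta$. For $\alpha\in\mathfrak m$ we have $\CC_{T_Y}(\alpha t^k)\gg_\eta Q$. We may thus apply Proposition \ref{minor} with $\EE=\UU(-c_1)$. By \eqref{sandwich} and \eqref{count}, and since $n\geq2$, we obtain
\begin{equation}\label{sup}
S_s(\alpha)\ll Y\bigl(L^{(n-1)/2}+L^{n-2}\bigr)\ll WL^{-1/2}\qquad(\alpha\in\mathfrak m).
\end{equation}

$\bullet$ \textit{The case $k=1$.} We claim that
\begin{equation}\label{key}
\int_{\mathfrak m}|S_j|^2\,|S_s|\,d\alpha\ll ZW\,\frac{\log L}{\sqrt L}\qquad(j<s).
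\end{equation}
By \eqref{sandwich} we have $S_s(\alpha)=\sum_{u\in\UU(c_1)}g_u(u\alpha)$, where $g_u(\alpha)$ is the sum of $a_s(\pi)\Lambda(\pi)\psi(\alpha\pi)$ over the $\pi\in D(Y)$ with $u\pi\prec X$. Let $0<\delta\leq1$. If $|S_s(\alpha)|\geq\delta W$, then $|g_u(u\alpha)|\gg\delta Y$ for some $u$. By Lemma \ref{cover}, $u\alpha$ then lies in one of $O(\delta^{-n-3})$ balls of radius $1/T_Y$.

Multiplication by $u^{-1}$ is an automorphism of $\T$ with Lipschitz constant $O_\eta(1)$. For large $Z$, it maps each of these balls into a single ball of radius $T^{-1/2}$. So the set $E_\delta$ where $|S_s|\geq\delta W$ is covered by $O(L^{n-1}\delta^{-n-3})$ balls of radius $T^{-1/2}$. Lemma \ref{restr} gives
\[
\int_{E_\delta}|S_j|^2\,d\alpha\ll Z\log(L/\delta).
\]
By \eqref{sup}, the left side of \eqref{key} is at most
\[
W\int_0^{O(L^{-1/2})}\int_{E_\delta}|S_j|^2\,d\alpha\,d\delta,
\]
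and the claim follows. We now use $|S_1S_2|\leq|S_1|^2+|S_2|^2$, and $S_j\ll Z$ for $2<j<s$. For every $s\geq3$ this yields, with $k=1$,
\begin{equation}\label{minortotal}
\int_{\mathfrak m}|S_1\cdots S_s|\,d\alpha\ll Z^{s-k}\,\eta L^{n-1}\,\frac{\log L}{\sqrt L}.
\end{equation}

$\bullet$ \textit{The case $k\geq2$.} Fix an integer $r\geq k$ with $2rc>n+1$, where $c$ is as in Lemma \ref{major}, and put $s_0=2r+1$. We claim that
\begin{equation}\label{hua}
\int_\T|S_j|^{2r}\,d\alpha\ll Z^{2r-k}.
\end{equation}
The primes of norm at most $T^\kappa$ contribute $O(T^{1/2})$ to $S_j$ and may be removed. The integral then counts solutions of a diophantine equation with weights. Since $a_j$ is bounded, we may replace these weights by $w$. By Lemma \ref{major}, the integral is
\[
\ll Z^{2r}\int_\T\CC_T(\alpha t^k)^{-2rc}\,d\alpha.
\]
The set of $\alpha$ with $\CC_T(\alpha t^k)\leq B$ has measure $O(B^{n+1}Z^{-k})$, and \eqref{hua} follows. For $s\geq s_0$, H\"older's inequality, \eqref{hua} and \eqref{sup} give \eqref{minortotal} again.

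\subsection{Major arcs}
Let $A(\gamma)$ be the mean value of $\psi(\gamma x^k)$ on the invertible classes modulo the denominator of $\gamma$, and let $v_j(\beta)=\int_{\Omega_j}\psi(\beta x^k)\,dx$. By Proposition \ref{pnt}, uniformly on $\mathfrak M$,
\begin{equation}\label{approx}
S_j(\gamma+\beta X^{-k})=\rho^{-1}Z\bigl\{\langle a_j\rangle A(\gamma)v_j(\beta)+o(1)\bigr\}.
\end{equation}
Let $d\beta$ be the measure on $V$ which induces the Haar probability measure on $\T$. It is dual to $dx$. We define
\begin{equation}\label{SJ}
\mathfrak S(\nu)=\sum_\gamma A(\gamma)^s\psi(-\gamma\nu),\qquad\mathfrak J_\eta=\int_Vv_1(\beta)^{s-1}v_s(\beta)\psi(-\beta)\,d\beta.
\end{equation}

Both converge absolutely. For $k=1$, this is because $v_1\in L^2$ and $A(\gamma)=\mu(\qq)/\varphi(\qq)$ when $\gamma$ has denominator $\qq$. For $k\geq2$, inserting \eqref{approx} in \eqref{hua} for the sequence $1$ shows that
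\[
\sum_{Q!\,\gamma=0}|A(\gamma)|^{2r}\int_{|\beta|\leq Q}|v_1(\beta)|^{2r}\,d\beta
\]
is bounded independently of $Q$, which is enough.

The function $v_1^{s-1}$ is the Fourier transform of the density of a sum of $s-1$ $k$-th powers of points of $(0,1)^n$. By Dirichlet's integral, at $y\in(0,1)^n$ this density is a positive constant times $(\N y)^{(s-1)/k-1}$. Fourier inversion therefore shows that $\mathfrak J_\eta$ is a positive constant times
\[
\int_{\Omega_s}\N(1-x^k)^{(s-1)/k-1}\,dx.
\]
The integrand is at most $1$, and it is $\gg1$ when $x\prec1/2$. Moreover, for $y\in V_+$ with $\N y\geq2\eta$, we have
\begin{equation}\label{volume}
\vol\{0\prec x\prec y:\eta<\N x\leq2\eta\}=c_3\int_\eta^{2\eta}\Bigl(\log\frac{\N y}t\Bigr)^{n-1}dt
\end{equation}
for some $c_3>0$. Hence $\mathfrak J_\eta\asymp\eta L^{n-1}$.

By \eqref{approx}, the integral over $\mathfrak M$ is
\begin{equation}\label{majtotal}
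\rho^{-s}Z^{s-k}\Bigl\{\mathfrak S_Q\,\mathfrak J_Q\prod_j\langle a_j\rangle+o(1)\Bigr\},
\end{equation}
where $\mathfrak S_Q$ and $\mathfrak J_Q$ are the parts of \eqref{SJ} with $Q!\,\gamma=0$ and $|\beta|\leq Q$. If $Q$ is large in terms of $\eta$, then $|\mathfrak S_Q\mathfrak J_Q-\mathfrak S(\nu)\mathfrak J_\eta|\leq\mathfrak J_\eta/L$ for all $\nu$. Together with \eqref{minortotal}, this proves Theorem \ref{main3}.

\subsection{The finishing touches}
We prove Theorem \ref{main2}. Take $k=1$ and $a_j(\pp)=\mathbf 1_{I_j}(\theta_{f_j}(\pp))$, with $a_j(\pp)=0$ at the ramified primes. By Proposition \ref{regular}, these sequences are regular with positive means.

For $s=3$ we have
\[
\mathfrak S(\nu)=\prod_{\pp\mid\nu}\Bigl(1-\frac1{(\N\pp-1)^2}\Bigr)\prod_{\pp\nmid\nu}\Bigl(1+\frac1{(\N\pp-1)^3}\Bigr),
\]
which is $\gg1$ for odd $\nu$. Fix $\eta$ so small that the error term in Theorem \ref{main3} is less than half the main term. Then $R_\eta(\nu)\gg(\N\nu)^2$ when $\N\nu$ is large. Each representation has weight at most $(\log\N\nu)^3$, and (i) follows.

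For (ii), take $s=2$ and let $X$ be a large scalar, the same for all $\nu$ with $0\prec\nu\prec X$. The estimates \eqref{sup}, \eqref{key} and \eqref{approx} do not involve $\nu$, and their proofs remain valid. The integral of $S_1(\alpha)S_2(\alpha)\psi(-\alpha\nu)$ over $\mathfrak M$ is given by \eqref{majtotal}, uniformly in $\nu$, with
\[
\mathfrak S_Q=\prod_{\pp\mid Q!}\Bigl(1+\frac{c_\pp(\nu)}{(\N\pp-1)^2}\Bigr),\qquad\mathfrak J_Q=\int_{|\beta|\leq Q}v_1(\beta)v_2(\beta)\psi(-\beta\nu/X)\,d\beta.
\]
If $\nu$ is even, then $\mathfrak S_Q\gg1$ independently of $Q$. Since $v_1v_2\in L^1$, the integral $\mathfrak J_Q$ tends uniformly to $\vol\{x\in\Omega_2:x\prec\nu/X\}$ as $Q\to\infty$. By \eqref{volume}, this volume is $\gg\eta L^{n-1}$ when $\N\nu\geq\eta^{1/2}Z$. The last condition excludes only $O(\eta^{1/(2n)}Z)$ values of $\nu$.

For the remaining even $\nu$, the integral over $\mathfrak M$ is therefore $\gg W$ in modulus. If such a $\nu$ has no representation, the integral over $\T$ vanishes, so the integral over $\mathfrak m$ is also $\gg W$ in modulus. By Bessel's inequality, \eqref{sup} and \eqref{key}, the number of these $\nu$ is
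\[
\ll W^{-2}\int_{\mathfrak m}|S_1|^2|S_2|^2\,d\alpha\ll Z\,\frac{\log L}L.
\]
The exceptional set thus has upper density $O(\eta^{1/(2n)}+L^{-1}\log L)$. Letting $\eta\to0$ proves (ii).

\end{document}
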